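# Metric homological mirror symmetry for hypersurfaces in $(\mathbb C^*)^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, over the Novikov ring, the Floer cohomology of fibered Lagrangian sections in the toric Landau–Ginzburg mirror of a hypersurface in $(\mathbb C^*)^n$. Up to an error independent of the section, it is the cohomology of a sheaf of bounded analytic functions on the non-archimedean hypersurface. In particular, spectral invariants are sup norms on the mirror. We deduce a locality theorem for arbitrary fiberwise Hamiltonian isotopies: their effect on Floer barcodes is controlled by the values of the Hamiltonian over the tropical hypersurface alone.

## 1. Introduction

Let $\Lambda$ be the Novikov field over $\mathbb C$, with norm $|t^\lambda|=e^{-\lambda}$ and valuation ring $\Lambda_0$. Consider a Laurent polynomial
$$f=\sum_{\alpha\in P_{\mathbb Z}}a_\alpha t^{2\pi\nu(\alpha)}x^\alpha,\qquad |a_\alpha|=1,$$
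where $P\subset\mathbb R^n$ is a full-dimensional lattice polytope and the convex function $\nu$ subdivides $P$ into standard simplices. Let $\mathcal H=f^{-1}(0)$, and let
$$\varphi(\xi)=\max_\alpha\,\bigl(\langle\alpha,\xi\rangle-\nu(\alpha)\bigr).$$
The mirror of $\mathcal H$ is the toric Calabi–Yau manifold $Y$ with moment polytope $\{\eta\ge\varphi(\xi)\}$, equipped with the superpotential $W=-z^{(0,\dots,0,1)}$.

The corner locus $\Pi\subset\mathbb R^n$ of $\varphi$ appears on both sides. It is the image of the Berkovich space $\mathcal H^{an}$ under $\operatorname{trop}=\frac1{2\pi}(\log|x_1|,\dots,\log|x_n|)$. It is also the image of the critical locus of $W$ under the moment coordinates $\xi$.

Abouzaid and Auroux [AA] construct a Lagrangian $L_0\subset Y$ whose fiberwise wrapped Floer cohomology is $\Lambda[x^{\pm1}]/(f)$. This is a statement over the field $\Lambda$, so it retains no information about actions. It also does not explain why the answer has dimension $n-1$. One expects Floer theory in $(Y,W)$ to be concentrated along the critical locus, yet $L_0$ stays away from that locus, and its Floer generators are indexed by an $n$-dimensional lattice. We show that working over $\Lambda_0$ reveals both this concentration and the analytic geometry of $\mathcal H$.

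### 1.1. Floer cohomology over the Novikov ring

Write $Y_{-1}=W^{-1}(-1)\cong\mathbb R^n_\xi\times T^n_\theta$, with moment map $\mu=\xi$. A function $K(\xi)$ defines a Lagrangian section $\ell_K=\{\theta=\nabla K\}$. Transporting a Lagrangian $\ell\subset Y_{-1}$ over the U-shaped arc $\gamma_\tau$ of [AA] gives a Lagrangian $\cup_\tau\ell\subset Y$, and $L_0=\cup_0\ell_0$. We fix $\tau$ so that $\gamma_\tau$ meets $\gamma_0$ twice, and set
$$HF^*_\cup(\ell)=HF^*(\cup_\tau\ell,L_0;\Lambda_0).$$
This module is the sum of a free module and finitely many modules $\Lambda_0/t^\beta$. The exponents $\beta$ are the lengths of the finite bars in the Floer barcode [UZ].

On the mirror side, $K$ defines a metric on the trivial line bundle. Let $\mathcal O^K_{\mathcal H}$ be the sheaf of $\Lambda_0$-modules on $\Pi$ given by
$$\mathcal O^K_{\mathcal H}(U)=\bigl\{g\in\mathcal O(\mathcal H^{an}\cap\operatorname{trop}^{-1}U)\ :\ \log|g|<K\circ\operatorname{trop}\bigr\}.$$

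Two $\Lambda_0$-modules are *$c$-interleaved* if there are maps in both directions whose composites equal $t^c$. For Floer cohomology groups, this implies that the ordered bar lengths differ by at most $c$. Our main result is:

**Theorem 1.1.** *There is a constant $C$, depending only on the Landau–Ginzburg model and the arcs, with the following property. For every Lipschitz function $K$ which is admissible and non-resonant (§2.1), and every $j$, the modules*
$$HF^j_\cup(\ell_K)\qquad\text{and}\qquad H^j(\Pi,\mathcal O^K_{\mathcal H})$$
*are $C$-interleaved. After inverting $t$, the interleaving maps are non-negative powers of $t$ times an isomorphism and its inverse. This isomorphism takes the standard generators $\vartheta_m$ to the monomials $x^m$.*

No convexity is assumed, and $K$ is arbitrary on any given compact set. Thus the Floer complex in the fiber can have arbitrarily many bars of arbitrary length. The theorem says that, up to the error $C$, the barcode in $Y$ depends only on $K|_\Pi$. For example, when $n=1$ the set $\Pi$ is finite, and every finite bar has length at most $C$.

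For $g\in HF^0_\cup(\ell_K)\otimes\Lambda$, the *spectral invariant* $c(g;K)$ is the infimum of those $a$ for which $t^ag$ is defined over $\Lambda_0$. For a function $g$ on $\mathcal H$ and $\xi\in\Pi$, put $v_\xi(g)=\log\max\{|g(z)|:\operatorname{trop}z=\xi\}$.

**Corollary 1.2.** *For all $K$ as above and all $g\ne0$,*
$$\Bigl|\,c(g;K)-\sup_{\xi\in\Pi}\bigl(v_\xi(g)-K(\xi)\bigr)\Bigr|\le C.$$

In Section 5 we use this to recover the skeleton of $\mathcal H^{an}$ from Floer theory.

### 1.2. Locality along the tropical hypersurface

The second result is purely symplectic, and assumes no torus symmetry of the Lagrangian or the Hamiltonian. For a compactly supported Hamiltonian $F_s$ on $Y_{-1}$, with time-one flow $\phi_F$, set
$$\|F\|_\Pi=\int_0^1\max_{\mu^{-1}(\Pi)}|F_s|\,ds.$$

**Theorem 1.3.** *There is a constant $C$ with the following property. Let $\ell\subset Y_{-1}$ be an exact, graded, spin, monomially admissible Lagrangian with phase angles outside $2\pi\mathbb Z$. For every $F$, the modules $HF^*_\cup(\phi_F\ell)$ and $HF^*_\cup(\ell)$ are $(C+2\|F\|_\Pi)$-interleaved. After inverting $t$, the interleaving maps are non-negative powers of $t$ times the continuation isomorphism and its inverse.*

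*This statement fails if $\Pi$ is replaced by any proper closed subset of $\Pi$.*

The usual Hofer estimate involves the maximum of $|F_s|$ over the whole fiber. Here it is replaced by the maximum over a subset of codimension one.

**Remark 1.4.** Our results are at the level of cohomology, and they use the foundations and the disc count of [AA]. We do not prove that $L_0$ generates the Fukaya category, and we do not treat complete intersections.

### 1.3. Related works

Auroux, Efimov and Katzarkov [AEK] develop a Floer theory on the critical locus itself for mirrors of curves. Theorems 1.1 and 1.3 establish a form of such locality for the ambient Floer theory, in every dimension.

The unfiltered Floer theory of sections in the fiber is due to Abouzaid [Ab] and Hanlon [Ha]. Mirror symmetry over the Novikov ring for toric varieties is studied sheaf-theoretically by Kuwagaki and Zhang [KZ]; see also [Va]. Abouzaid, Groman and Varolgunes [AGV] construct Fukaya categories with supports over $\Lambda_0$ for closed manifolds. The view of $\Lambda_0$-lattices as metrics on objects appears in [HKKP]. Theorem 1.3 is analogous to superheaviness in the sense of [EP].

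We borrow three ideas. Proposition 4.3 adapts an argument of Floer and Salamon–Zehnder [Fl, SZ]. The cone in Section 5 is a filtered form of the cap–cup triangle discussed in [AA, §1.3]. In Section 6 we produce interleavings by multiplying with classes of small action, as Kislev and Shelukhin do [KS].

### Plan of the paper

Section 2 recalls the geometry and proves two metric bounds. Section 3 turns these into energy estimates that are uniform in the Lagrangians. Section 4 relates both bounded analytic functions and fiberwise Floer complexes to sublevel sets in $\mathbb R^n$. Theorem 1.1 is proved in Section 5, and Theorem 1.3 in Section 6.

## 2. The Landau–Ginzburg model

### 2.1. Geometric setup

We use the Kähler form, bulk class and arcs of [AA, §§4–5]. The bulk weights have norm one. Where $W\neq0$,
$$\omega=d\xi\wedge d\theta+d\eta\wedge d\arg W,$$
and $\eta$ is a function of $\xi$ and $|W|$.

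Each facet $\langle\vec v,\cdot\rangle=v^0$ of $P$, with primitive outward normal $\vec v$, determines a monomial $z^{\mathbf v}$, a weight $d(\mathbf v)>0$, and a region $S_{\mathbf v}\subset\mathbb R^n$. These regions cover the complement of a compact set. A Lagrangian in a fiber is *monomially admissible* if, outside a compact set, $\arg z^{\mathbf v}$ takes a constant value over $S_{\mathbf v}$. This value is called its phase angle.

A smooth function $K$ is *admissible* if, outside a compact set, $\langle\nabla K,\vec v\rangle$ equals a constant $\sigma_{\mathbf v}$ on $S_{\mathbf v}$. These constants are its *slopes*. It is *non-resonant* if no slope lies in $2\pi\mathbb Z$.

We need two convex, Lipschitz, admissible functions.

- The wrapping Hamiltonian $H$ of [AA, Definition 4.21] is proper and has slopes $d(\mathbf v)$. We normalize it by $\min H=0$.
- Smoothing $2\pi\varphi$ by means of [AA, Definition 4.20] gives a function $\kappa\ge2\pi\varphi$ with slopes $2\pi v^0$, such that $\kappa-2\pi\varphi$ is bounded.

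The arcs $\gamma_\tau$ pass through $-1$ and avoid a small disc $\Delta'$ around the origin. There is a constant $t_0$ such that $\gamma_\tau$ and $\gamma_{\tau'}$ meet a second time exactly when $|\tau-\tau'|>t_0$. We use the following results of [AA].

**(F1)** Parallel transport preserves $\xi$ and monomial admissibility. Holomorphic curves with fibered, monomially admissible boundary conditions obey maximum principles for $|W|$ and for $\max_{\mathbf v}|z^{\mathbf v}|^{1/d(\mathbf v)}$. Outside a compact subset of each fiber, any $\mathbf v$ achieving this maximum has $\xi\in S_{\mathbf v}$. [Propositions 3.10, 3.11, 4.18; Corollary 4.19.]

**(F2)** Outside $W^{-1}(\Delta')$, we have $0\le\eta-\varphi(\xi)\le c|W|^2$ for a constant $c$. [Proof of Proposition 4.16.]

**(F3)** For $\tau'>\tau$, the complex $CF(\cup_{\tau'}\ell',\cup_\tau\ell)$ has the fiberwise complex $CF(\ell',\ell)$ as a subcomplex. The quotient is $Q(\ell',\ell)[1]$, where $Q$ is the fiberwise complex over the second intersection of the arcs, and $Q=0$ if $\tau'-\tau<t_0$. The connecting map $s:Q\to CF(\ell',\ell)$ counts sections of $W$. Products and continuation maps respect this filtration. [§5.2; Remark 5.12. The arguments use only exactness and admissibility of $\ell,\ell'$.]

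**(F4)** For convex non-resonant $K$, the group $HF(\ell_K,\ell_0)\otimes\Lambda$ has a basis $\vartheta_m$, indexed by the $m\in\mathbb Z^n$ for which $K-2\pi m$ has a minimum. Here $m$ is regarded as a linear function, and $\vartheta_m$ is $t^{\min(K-2\pi m)}$ times the geometric generator. If $K$ is proper with positive slopes, then $\vartheta_0$ is the quasi-unit for the flow of $K$. [Propositions 5.6, 5.8. The latter is stated for multiples of $H$; its proof uses only the properties just listed.]

**(F5)** Let $\tau_1$ be large and generic. For the pair $(\cup_{\tau_1}\ell_{\tau_1H},L_0)$, let $\zeta_0$ be the generator of the cohomology of $Q\otimes\Lambda$ with $m=0$. Then $s(\zeta_0)$ is a nonzero multiple of $\sum_\alpha a_\alpha t^{2\pi\nu(\alpha)}\vartheta_\alpha$. We denote this sum again by $f$. [Lemma 5.17; Corollary 5.30; Proposition 5.33.]

### 2.2. Two metric bounds

**Lemma 2.1.**

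1. *The forms $d\theta_j$ have bounded norm on $Y_{-1}$.*
2. *Over a compact annulus disjoint from $\Delta'$, horizontal lifts of unit vectors have bounded length.*

*Proof.* The manifold $Y$ is a Kähler reduction of $\mathbb C^N$. Reduction does not increase the norms of invariant covectors, and it preserves horizontal lifts [AA, Lemma 4.13]. We may therefore work in $\mathbb C^N$. In the coordinates $\rho_j=\log|z_j|$, the metric is given by the Hessian
$$\Psi=\sum_i e^{\varphi_i}\bigl(d^2\varphi_i+d\varphi_i\otimes d\varphi_i\bigr).$$
Here the $\varphi_i$ are the convex functions in the proof of [AA, Lemma 4.8]. They have bounded first and second derivatives, and $e^{\varphi_i}\ge|W|^2$.

That proof shows that $A=(\partial_j\varphi_i)$ satisfies $\langle v,Av\rangle\ge|v|^2$. When $|W|=1$, it follows that $\Psi(v,v)\ge|Av|^2\ge|v|^2$. This gives (1).

For (2), let $z_1$ be the coordinate of smallest modulus. The horizontal lift is the shortest lift, so it suffices to bound $\Psi_{11}$. Let $\delta$ be the smoothing parameter of the Kähler potential. The function $\varphi_i$ depends on $\rho_1$ only where $|z_i|^2\le e^\delta|z_1|^2$. There, $e^{\varphi_i}\le e^{2N\delta}|W|^2$ by the proof of [AA, Lemma 4.12]. Hence $\Psi_{11}$ is at most a constant times $|W|^2$. ∎

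### 2.3. Conventions

From now on, a constant is *uniform* if it depends only on the Landau–Ginzburg model and the arcs.

A map of $\Lambda_0$-modules is a *$c$-isomorphism* if $t^c$ kills its kernel and cokernel. It is *controlled* if this holds for a uniform $c$. For maps of complexes, these terms refer to cohomology. Controlled maps are closed under composition and satisfy the five lemma.

A $c$-isomorphism $\phi$ has an inverse up to $t^{2c}$: send $y$ to $t^cx$, where $\phi(x)=t^cy$. Thus a zigzag of controlled maps, of fixed length, gives a uniform interleaving.

The compactly supported perturbations needed for transversality can be chosen arbitrarily small. They cost at most a factor of $t$ in each estimate, and we suppress them.

## 3. Energy estimates for fibered Lagrangians

Suppose $\ell'$ moves by a non-negative Hamiltonian which is either compactly supported or admissible with non-negative slopes. By (F1) and positivity of energy, there are continuation maps over $\Lambda_0$, both for $CF(\ell',\ell)$ and for $CF(\cup_{\tau'}\ell',\cup_\tau\ell)$. The same holds if $\ell$ moves in the opposite direction. These maps have the standard properties:

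- A homotopy through such isotopies induces a chain homotopy over $\Lambda_0$.
- The maps are compatible with composition and products.
- The constant Hamiltonian $c$ induces $t^c$.

In particular, an isotopy that fixes the phase angles, and whose Hamiltonian is bounded in absolute value by $c$, gives a $2c$-interleaving.

We now check that the operations involving the base of $W$ cost only a uniform amount of energy.

**Proposition 3.1.**

1. *For $\tau'-\tau>t_0$, there is a controlled map $q:CF(\ell',\phi_\kappa\ell)\to Q(\ell',\ell)$. It commutes up to homotopy with continuation in $\ell'$.*
2. *The product of two elements in the subcomplexes of (F3) is their fiberwise product. The induced products $Q\otimes CF\to Q$ and $CF\otimes Q\to Q$ correspond under $q$ to the fiberwise products. This holds on cohomology, after multiplying each side by a uniformly bounded power of $t$.*
3. *Changing $\tau$ and $\tau'$, subject to $\tau'-\tau>t_0$, changes $CF(\cup_{\tau'}\ell',\cup_\tau\ell)$ by a controlled continuation map.*

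*Proof.* By the formula for $\omega$, parallel transport along a path is the time-one flow of $-\int\eta\,d\arg W$, viewed as a function of $\xi$. Transport the second intersection fiber back to $Y_{-1}$ along $\gamma_{\tau'}$. This identifies $Q(\ell',\ell)$ with $CF(\ell',\phi_\psi\ell)$, where
$$\psi=\oint\eta\,d\arg W$$
is integrated counterclockwise around the region enclosed by the arcs. The function $\psi$ has slopes $2\pi v^0$ [AA, Example 5.5]. By (F2), $\psi-2\pi\varphi$ is bounded, and hence so is $\psi-\kappa$. Choose $c$ with $\kappa+c\ge\psi$, and let $q$ be the resulting continuation map. This proves (1).

Next consider an isotopy of an arc, supported in a fixed annulus outside $\Delta'$. By [AA, Lemma 3.8], its lift is generated by the Hamiltonian obtained by integrating $\omega(\dot\gamma^\#,v^\#)$ along the arc. Here $v$ is the velocity of the isotopy, and $\#$ denotes horizontal lift. Lemma 2.1(2) bounds this Hamiltonian on the entire preimage of the arc, independently of the fiberwise Lagrangian.

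For curves with these moving boundary conditions, topological and geometric energy therefore differ by a uniform amount. The associated continuation maps and homotopies are thus defined over $\Lambda_0$ after multiplication by a uniform power of $t$. This proves (3), since by (F1) only the parts of the arcs in a fixed disc matter.

The first assertion of (2) follows from the open mapping principle. The other products count sections over triangles in the base which do not contain the origin. In the proof of [AA, Proposition 5.14], they are identified with fiberwise products by an isotopy of arcs that shrinks the triangle to a point. This isotopy does not depend on the fiberwise Lagrangians, so the preceding energy bound applies to it. ∎

**Lemma 3.2.** *Let $\ell'$ be transverse to $\ell_K$, with different phase angles. For sufficiently small $\epsilon>0$, the product with the quasi-unit $\vartheta_0$,*
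$$CF(\ell',\ell_{K+\epsilon H})\longrightarrow CF(\ell',\ell_K),$$
*is a $1$-isomorphism.*

*Proof.* By the usual gluing argument, this product is homotopic to the continuation map. For small $\epsilon$, its trajectories stay in a fixed compact set by (F1). At $\epsilon=0$, the only solutions of index zero are the constant ones, and they are regular. Compactness and the implicit function theorem show that, for small $\epsilon$, the continuation map is diagonal with entries $\pm t^{O(\epsilon)}$. ∎

The permitted size of $\epsilon$ depends on $\ell'$ and $K$. The constant in the conclusion does not.

## 4. Bounded functions and sublevel sets

For a continuous function $u$ on $\mathbb R^n$, define $\mathcal O^u_T$ in the same way as $\mathcal O^u_{\mathcal H}$, using the ambient torus $T=\operatorname{Spec}\Lambda[x^{\pm1}]$. We regard both as sheaves on $\mathbb R^n$.

The maximum of $|\sum c_mx^m|$ over $\operatorname{trop}^{-1}(\xi)$ is the Gauss norm
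$$\Bigl|\sum c_mx^m\Bigr|_\xi=\max_m|c_m|e^{2\pi\langle m,\xi\rangle}.$$
This norm is multiplicative, and $\log|f|_\xi=2\pi\varphi(\xi)$.

### 4.1. Extension from the hypersurface

**Lemma 4.1.** *The following sequence of sheaves is exact:*
$$0\longrightarrow\mathcal O_T^{\,u-2\pi\varphi}\xrightarrow{\ f\ }\mathcal O_T^{\,u}\longrightarrow\mathcal O_{\mathcal H}^{\,u}\longrightarrow0.$$

*Proof.* We check stalks. Rescaling the coordinates and $f$, we may assume that $\xi=0$ and $|f|_\xi=1$. The preimages of small boxes around $\xi$ are affinoid, so the sequence without bounds is exact. Multiplicativity of the Gauss norm gives exactness on the left and in the middle. It remains to extend functions from $\mathcal H$ with control of the norm.

Let $\bar f\in\mathbb C[x^{\pm1}]$ be the reduction of $f$. Its exponents are the vertices of a face of the standard triangulation. After a monomial change of variables and division by a monomial,
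$$\bar f=b_0+b_1x_1+\dots+b_kx_k,\qquad b_i\neq0.$$
Thus $\bar f$ is a unit or defines a smooth irreducible hypersurface.

Let $A$ be the affinoid algebra of $\operatorname{trop}^{-1}(0)$. Choose a linear complement to $(\bar f)$ in $\mathbb C[x^{\pm1}]$, and let $E\subset A$ be its closed $\Lambda$-span. Then $A=\bar fA\oplus E$ is an orthogonal decomposition. Since $|f-\bar f|_\xi<1$, iterated division writes each $g\in A$ as
$$g=fh+r,\qquad h\in A,\quad r\in E.$$

If $r\ne0$, rescale it to have norm one. Its reduction is not divisible by $\bar f$, so it is nonzero at some point of $\{\bar f=0\}$. By Hensel's lemma, this point lifts to a point of $\mathcal H$ over $\xi$ at which $r$ attains its norm. Therefore $|r|_\xi$ is the maximum of $|g|$ on the part of $\mathcal H^{an}$ over $\xi$.

Now let $g$ be a germ at $\xi$ whose restriction to $\mathcal H$ satisfies the required bound. Approximate $h$ by a Laurent polynomial $h'$. Then $g-fh'$ is a germ with the same restriction and with Gauss norm less than $e^{u(\xi)}$. This strict inequality persists near $\xi$. ∎

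### 4.2. A cochain model

For an open set $U\subset\mathbb R^n$, let $\mathsf C_m(U;u)$ be the complex of $\Lambda$-valued singular cochains $c$ on $U$ such that
$$\log|c(\sigma)|\le\max_\sigma\,(u-2\pi m)\qquad\text{for every simplex }\sigma.$$
This is the $\Lambda_0$-dual of the singular chain complex filtered by the sublevel sets of $u-2\pi m$. Set
$$\mathsf C(U;u)=\prod_{m\in\mathbb Z^n}\mathsf C_m(U;u),\qquad\mathsf C(u)=\mathsf C(\mathbb R^n;u).$$

If $u\le u'$, then $\mathsf C(u)\subset\mathsf C(u')$. Letting $x^\alpha$ shift the index $m$ by $\alpha$, we obtain a chain map $f:\mathsf C(u-2\pi\varphi)\to\mathsf C(u)$. Laurent series define $0$-cocycles through their coefficients.

**Lemma 4.2.** *There is a map $R\Gamma(\mathbb R^n,\mathcal O^u_T)\to\mathsf C(u)$, compatible with multiplication by $f$, which is a $\delta$-isomorphism for every $\delta>0$.*

*Proof.* Barycentric subdivision and its chain homotopy stay inside the image of each simplex, so they respect the filtration. The usual small-simplex argument then shows that $U\mapsto\mathsf C(U;u)$ satisfies Čech descent for open covers. Since $\mathbb R^n$ is paracompact, $\mathsf C(u)$ computes the hypercohomology of the associated complex of sheaves [Go, II.5.10].

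For connected $U$, a $0$-cocycle is a formal Laurent series all of whose terms have norm at most $e^u$ on $U$. Such a series converges over $U$, because $U$ is open. Hence $\mathcal O_T^u$ injects into the cohomology sheaf of degree zero, and every $t^\delta$ kills the cokernel.

Now let $U$ be a ball on which $u$ varies by less than $\delta$. For each $m$, choose $z_m\in U$ at which $-2\pi m$ is within $\delta$ of its infimum. Coning a simplex to $z_m$ raises the maximum of $u-2\pi m$ by at most $2\delta$. So $t^{2\delta}$ kills the higher cohomology of $\mathsf C_m(U;u)$, simultaneously for all $m$.

The higher cohomology sheaves are therefore killed by every positive power of $t$. The hypercohomology spectral sequence completes the proof. ∎

### 4.3. Floer theory in the fiber

**Proposition 4.3.** *For $w$ Lipschitz, admissible and non-resonant, there is an isomorphism $CF(\ell_w,\ell_0)\cong\mathsf C(w)$ in the derived category of $\Lambda_0$. It has the following properties:*

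- *It takes $\vartheta_m$ to $x^m$.*
- *It identifies monotone continuation maps with inclusions.*
- *It identifies the relabeling $\ell_w=\ell_{w+2\pi\alpha}$ with multiplication by $x^\alpha$.*

*Proof.* Lift to the universal cover of $Y_{-1}$. The complex splits over $m\in\mathbb Z^n$, and the generators of the $m$-th summand are the critical points of $w_m=w-2\pi m$. By non-resonance, all these critical points lie in one compact set. Only finitely many summands are nonzero.

*From Floer theory to Morse theory.* We compute the $m$-th summand using Floer's equation for the Hamiltonian $w_m$, with both boundaries on $\{\theta=0\}$. Let $\rho+i\theta$ be logarithmic holomorphic coordinates. For $\lambda\ge1$, use the compatible complex structure with coordinates $y=\lambda\rho+i\theta$. On the strip $\mathbb R\times[0,1]$, the equation becomes
$$\partial_sy+i\partial_ry+V(y)=0,\qquad V=\nabla w_m(\xi(\rho)).$$

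Where $\mathbf v$ achieves the maximum in (F1), the quantity $\langle\vec v,V\rangle$ is constant. So $\langle\vec v,\rho\rangle$ is harmonic there, with Neumann boundary values. For a monotone continuation equation, it is subharmonic. If $\lambda$ varies with $s$, the same maximum principle holds for the operator $\partial_s\lambda\partial_s+\lambda\partial_r^2$.

Thus solutions stay over a compact subset of $\mathbb R^n$ independent of $\lambda$, and the filtered homotopy type does not depend on $\lambda$. For large $\lambda$, we have $\|DV\|<\pi$ over this compact set.

Reflect a solution across $\{\theta=0\}$ to obtain a solution on a cylinder of circumference $2$. The function $y'=\partial_ry$ has mean zero on each circle. Fourier transform gives
$$\pi\|y'\|_{L^2}\le\|\partial_sy'+i\partial_ry'\|_{L^2}=\|DV\cdot y'\|_{L^2},$$
so $y'=0$. The same estimate makes the linearized operator invertible on non-constant Fourier modes.

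Floer trajectories are therefore exactly the negative gradient lines of $w_m$ for the induced metric on $\ell_0$, weighted by the drop in $w_m$. The same argument identifies Floer continuation maps with Morse continuation maps.

*From Morse theory to sublevel sets.* The gradient flow is complete, because $V$ is bounded. By Lemma 2.1(1), the norm of $dw_m$ dominates a fixed multiple of $|\nabla w_m|$. By non-resonance, the latter is bounded below outside a compact set. Ordinary Morse theory therefore applies. The descending cells give a filtered equivalence between the Morse chain complex and singular chains relative to a sublevel set lying below all critical values.

The flow pushes that sublevel set to arbitrarily low levels without raising $w_m$. Since $\Lambda$ is complete, its bounded cochain complex is acyclic. Dualizing identifies the $m$-th summand with $\mathsf C_m(\mathbb R^n;w)$. In particular, the latter is acyclic when $w_m$ has no critical points.

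Along a monotone continuation trajectory, the value of the time-dependent function decreases. Flowing descending cells thus gives a filtered homotopy between the continuation map and the inclusion. The other two properties follow from the normalization in (F4) and the indexing by $m$. ∎

For a general $w$ as in the proposition, we write $\vartheta_m$ for the class corresponding to $x^m$ whenever $w_m$ is bounded below.

## 5. Computation of the filtered Floer cohomology

For non-convex $K$, we cannot count the sections defining $s$ directly. Instead, we use the Leibniz rule to express $s$ through its value on a single element.

Fix $\tau_1$ as in (F5), so large that $\tau_1H-\kappa-H$ is bounded below and has positive slopes. For small $\epsilon>0$, set
$$k=\kappa+\epsilon H.$$
Since $k\ge2\pi\varphi$, the element $f=\sum a_\alpha t^{2\pi\nu(\alpha)}\vartheta_\alpha$ is a cocycle in $CF^0(\ell_k,\ell_0)$ defined over $\Lambda_0$.

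Consider the pair $(\cup_{\tau_1}\ell_k,L_0)$. Let $\zeta\in Q(\ell_k,\ell_0)$ be the image under $q$ of the quasi-unit $\vartheta_0\in CF^0(\ell_k,\ell_\kappa)$.

**Lemma 5.1.** *We have $s(\zeta)=\lambda f$, where $\lambda\in\Lambda^\times$ is independent of $\epsilon$.*

*Proof.* Choose a fixed $c$ with $k\le\tau_1H+c$, and apply the corresponding continuation map. By (F3), it intertwines the maps $s$ on cohomology. It is injective on $HF^0(\ell_k,\ell_0)$, since it preserves each $\vartheta_m$. It takes $\zeta$ to the image under $q$ of $\vartheta_0$ for the new pair. That image is a nonzero multiple of $\zeta_0$ which does not depend on $\epsilon$.

The identity now follows on cohomology from (F5). It holds on cochains because $CF(\ell_k,\ell_0)$ has no generators of negative degree. ∎

Multiplying $\zeta$ by a fixed power of $t$, we may assume that $\lambda\in\Lambda_0$.

*Proof of Theorem 1.1.* By Proposition 3.1(3), we may take $\tau_1<\tau<\tau_1+t_0$. Given $K$, choose $\epsilon$ so small that $K-k$ is non-resonant and Lemma 3.2 applies to $(\ell_K,\ell_\kappa)$. By (F3),
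$$CF(\cup_\tau\ell_K,\cup_{\tau_1}\ell_k)=CF(\ell_K,\ell_k).$$

**Step 1: the Floer complex is a cone.** View $\zeta$ as an element of degree $-1$ in $CF(\cup_{\tau_1}\ell_k,L_0)$. Its differential is $\lambda f$. By the Leibniz rule, the formula $(a,b)\mapsto\mu^2(\zeta,a)+b$, with the usual signs, defines a chain map
$$\operatorname{Cone}\Bigl(CF(\ell_K,\ell_k)\xrightarrow{\ \mu^2(\lambda f,\,\cdot\,)\ }CF(\ell_K,\ell_0)\Bigr)\longrightarrow CF(\cup_\tau\ell_K,L_0).\tag{5.1}$$

This map is the identity on the subcomplex $CF(\ell_K,\ell_0)$. On quotients, it is the product
$$CF(\ell_K,\ell_k)\longrightarrow Q(\ell_K,\ell_0)$$
with $\zeta$. By Proposition 3.1(2), this product agrees, up to uniformly bounded powers of $t$, with multiplication by $\vartheta_0$ followed by $q$. Both of these maps are controlled, by Lemma 3.2 and Proposition 3.1(1). The five lemma shows that (5.1) is controlled.

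**Step 2: the cone is multiplication by $f$.** The flow of $-k$ and Proposition 4.3 identify $CF(\ell_K,\ell_k)$ with $\mathsf C(K-k)$.

For $\alpha\in P_{\mathbb Z}$, the function $k-2\pi(\alpha-\nu(\alpha))$ is non-negative, convex and proper, and has positive slopes. By (F4), its quasi-unit is $t^{2\pi\nu(\alpha)}\vartheta_\alpha$. The product with this element is therefore homotopic over $\Lambda_0$ to the corresponding continuation map. By Proposition 4.3, that map is multiplication by $t^{2\pi\nu(\alpha)}x^\alpha$.

Summing over $\alpha$, we obtain a commutative square in the derived category of $\Lambda_0$:
$$\begin{array}{ccc}
CF(\ell_K,\ell_k)&\xrightarrow{\ \mu^2(\lambda f,\,\cdot\,)\ }&CF(\ell_K,\ell_0)\\
\big\downarrow&&\big\downarrow{\scriptstyle\cong}\\
\mathsf C(K-2\pi\varphi)&\xrightarrow{\qquad f\qquad}&\mathsf C(K).
\end{array}$$
The left arrow is $\lambda$ times the composite of the inclusions
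$$\mathsf C(K-k)\subset\mathsf C(K-\kappa)\subset\mathsf C(K-2\pi\varphi).$$
The first inclusion is controlled by Lemma 3.2 and Proposition 4.3. The second is controlled because $\kappa-2\pi\varphi$ is bounded. Since $\lambda$ is fixed, the induced map between the cones of the two rows is controlled.

**Step 3: passage to the hypersurface.** Lemmas 4.1 and 4.2 give a controlled map
$$R\Gamma(\Pi,\mathcal O^K_{\mathcal H})\longrightarrow\operatorname{Cone}\bigl(f:\mathsf C(K-2\pi\varphi)\to\mathsf C(K)\bigr).$$

Together, the three steps give a zigzag of controlled maps between $CF(\cup_\tau\ell_K,L_0)$ and $R\Gamma(\Pi,\mathcal O_{\mathcal H}^K)$. The zigzag is compatible with the maps from $CF(\ell_K,\ell_0)\cong\mathsf C(K)$, so it takes $\vartheta_m$ to $x^m$. The theorem follows by §2.3. ∎

*Proof of Corollary 1.2.* The function $t^ag$ belongs to $H^0(\Pi,\mathcal O^K_{\mathcal H})$ exactly when $v_\xi(g)-K(\xi)<a$ for all $\xi\in\Pi$. Apply the two interleaving maps of Theorem 1.1. ∎

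The error term disappears on homogenizing. Let $g$ be a nonzero element of the wrapped Floer cohomology ring $\Lambda[x^{\pm1}]/(f)$. Choose $a$ large, with $a/2\pi$ irrational, so that $g$ is represented for the Hamiltonian $aH$. Let $K$ range over functions which differ from $aH$ by a constant outside a compact set.

**Corollary 5.2.** *For $\xi\in\Pi$,*
$$v_\xi(g)=\inf_K\Bigl(K(\xi)+\lim_{j\to\infty}\tfrac1j\,c(g^j;jK)\Bigr).$$

*Proof.* By Corollary 1.2, the limit equals $\sup_{\xi'\in\Pi}(v_{\xi'}(g)-K(\xi'))$. So the right side is at least $v_\xi(g)$.

The function $\xi'\mapsto v_{\xi'}(g)$ is upper semicontinuous, and is bounded above by $aH$ plus a constant. We can therefore choose $K$ to dominate it on $\Pi$, with $K(\xi)$ arbitrarily close to $v_\xi(g)$. This gives the reverse inequality. ∎

In the proof of Lemma 4.1, the ring $\mathbb C[x^{\pm1}]/(\bar f)$ is a domain for $\xi\in\Pi$. Hence $e^{v_\xi}$ is multiplicative and defines a point of $\mathcal H^{an}$. These points form the tropical skeleton of $\mathcal H^{an}$ (see [GRW]), which is thus determined by spectral invariants.

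## 6. Locality

We first show that an invariant Hamiltonian which vanishes on $\Pi$ has a uniformly bounded effect on every Lagrangian $\ell$ as in Theorem 1.3.

**Proposition 6.1.** *Let $G(\xi)\ge0$ be smooth and compactly supported, with $G|_\Pi=0$. Then the continuation map $HF_\cup(\phi_{-G}\ell)\to HF_\cup(\ell)$ is controlled, with a constant independent of $G$ and $\ell$.*

*Proof.* By Proposition 3.1(3), we may fix $\tau'>t_0$ and assume $\tau>\tau'+t_0$. For $K\in\{0,G\}$, set
$$M(K)=HF(\cup_\tau\ell,\cup_0\ell_K),\qquad M'(K)=HF(\cup_\tau\ell,\cup_{\tau'}\ell_{K+\epsilon H}).$$
The flow of $G$ on $Y$ identifies the map in the statement with the continuation map $\iota:M(G)\to M(0)$. Let $\iota':M'(G)\to M'(0)$ be the analogous map.

Let $p_K:M'(K)\to M(K)$ be the product with
$$e_K=\vartheta_0\in HF^0(\cup_{\tau'}\ell_{K+\epsilon H},\cup_0\ell_K).$$
Then $\iota p_G=p_0\iota'$. For small $\epsilon$, each $p_K$ is controlled: apply Lemma 3.2 and Proposition 3.1(2) to the subcomplex and the quotient of (F3).

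The function $\epsilon H-G$ is non-negative on $\Pi$. Corollary 1.2, applied to the constant function $1$, gives a class
$$e\in HF^0(\cup_{\tau'}\ell_{\epsilon H},\cup_0\ell_G;\Lambda_0)$$
which equals $t^c\vartheta_0$ after inverting $t$, with $c$ uniform.

Modulo torsion, continuation in the second variable takes $e$ to $t^ce_0$, and continuation in the first takes it to $t^ce_G$. Since $H^0(\Pi,\mathcal O_{\mathcal H}^{\epsilon H})$ is torsion-free, Theorem 1.1 shows that a uniform power of $t$ kills the torsion in the target groups. After increasing $c$, we may therefore assume that both equalities hold over $\Lambda_0$.

The product with $e$ is a map $p:M'(0)\to M(G)$ satisfying
$$\iota\,p=t^cp_0,\qquad p\,\iota'=t^cp_G.$$
The first identity shows that a uniform power of $t$ kills the cokernel of $\iota$. The second shows the same for the kernel of $\iota'$. Since $\iota p_G=p_0\iota'$ and the $p_K$ are controlled, it also holds for the kernel of $\iota$. ∎

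*Proof of Theorem 1.3.* Suppose first that $F$ vanishes near $\mu^{-1}(\Pi)$. Choose $G$ as in Proposition 6.1 with $|F_s|\le G\circ\mu$. Let $\ell^s$ be the image of $\ell$ under the time $s$ flow of $F$.

Let $b:[0,3]\to[0,1]$ be the piecewise linear function with values $0,1,0,1$ at $s=0,1,2,3$. The isotopy
$$s\longmapsto\phi_{sG}\bigl(\ell^{\,b(s)}\bigr)$$
is generated by $G\pm F_{b(s)}\circ\phi_{-sG}$. This is non-negative, since $\phi_{sG}$ preserves $\mu$. We obtain maps
$$HF_\cup(\ell)\xrightarrow{\ A_1\ }HF_\cup(\phi_G\ell^1)\xrightarrow{\ A_2\ }HF_\cup(\phi_{2G}\ell)\xrightarrow{\ A_3\ }HF_\cup(\phi_{3G}\ell^1).$$

On $[0,2]$, deform $b$ linearly to the constant $0$. The endpoints stay fixed and $|b'|\le1$ throughout, so this is a homotopy through non-negative isotopies. Hence $A_2A_1$ is the continuation map for the flow of $2G$, which is controlled by Proposition 6.1. Deforming $b$ to the constant $1$ on $[1,3]$ shows in the same way that $A_3A_2$ is controlled.

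Therefore a uniform power of $t$ kills both the cokernel and the kernel of $A_2$. Proposition 6.1 also relates the source of $A_2$ to $HF_\cup(\ell^1)$, and its target to $HF_\cup(\ell)$. This gives a uniform interleaving built from continuation maps.

For general $F$, let $\chi(\xi)$ be a cutoff function equal to $1$ near $\Pi$, and put $F'=(1-\chi)F$. If $\chi$ is supported sufficiently close to $\Pi$, then
$$\int_0^1\max|F_s-F'_s|\,ds\le\|F\|_\Pi+1.$$
The ordinary Hofer estimate compares $F$ with $F'$, and the preceding case applies to $F'$. This proves the stated bound.

Finally, let $\Pi'\subsetneq\Pi$ be closed, and choose $\xi_0\in\Pi\setminus\Pi'$. Let $\beta$ be a compactly supported function which vanishes on $\Pi'$ and equals $1$ at $\xi_0$. Then $\|r\beta\|_{\Pi'}=0$ for all $r$. However, for non-resonant $aH$ with $a>0$, Corollary 1.2 gives
$$c(1;aH-r\beta)\ge r-aH(\xi_0)-C,$$
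which is unbounded as $r\to\infty$. A uniform interleaving by multiples of the continuation isomorphism would keep this spectral invariant bounded. So $\Pi$ cannot be replaced by $\Pi'$. ∎
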